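\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\MD}{\mathcal{M}^{DT_4}_c}
\newcommand{\B}{\mathcal{B}_1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}.}

\title{A short construction of the $DT_4$ virtual cycle\\ for stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a polarized Calabi-Yau four-fold on which semistable sheaves with a
given Chern character exist and are all slope-stable bundles. We give a short
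proof of Cao's theorem that the moduli space of solutions of the
Donaldson-Thomas equations is compact and, given an orientation, has an
integral virtual class which is constant in continuous families. The proof
needs neither Kuranishi models nor the theory of Euler classes of Banach
bundles, and it uses the Kobayashi-Hitchin correspondence only as a bijection
of sets.
\end{abstract}

\section{Introduction}

This note concerns the virtual cycle in gauge theory on Calabi-Yau four-folds.
Donaldson and Thomas \cite{dt} introduced a complex version of the
anti-self-duality equation on such manifolds. Lewis \cite{lewis} showed that
its solutions are holomorphic when the topology of the bundle allows it. Cao
\cite{cao} then constructed a deformation invariant virtual cycle when all
semistable sheaves are stable bundles; see also Cao-Leung \cite{cl}. Later
Borisov-Joyce \cite{bj} and Oh-Thomas \cite{ot} defined cycles for general
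moduli spaces of stable sheaves, and Karpov \cite{karpov} extended the first
construction to analytic spaces. These more general theories rest on shifted
symplectic derived geometry. Our purpose is to prove Cao's theorem directly.

\head{Notation and convention}
$X$ is a compact connected Calabi-Yau four-fold with complex structure $J$, a
K\"ahler form $\omega$ representing $c_1(\mathcal{O}(1))$, and a holomorphic
four-form $\Omega$ with $\Omega\wedge\overline{\Omega}=dvol$. A \emph{continuous
family} $X_t$, $t\in[0,1]$, is a path $(J_t,\omega_t,\Omega_t)$ of such
structures on a fixed manifold, continuous in the $C^\infty$ topology. The
class $[\omega_t]$ is integral, hence constant.

$(E,h)$ is a Hermitian bundle with structure group $U(n)$ and $c=ch(E)$. Its
skew-Hermitian and Hermitian endomorphisms form the bundles $\mathfrak{g}_E$ and
$\mathfrak{h}_E$. A subscript $k$ denotes $L^2_k$ completion, with $k$ large.
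$\B$ is the space of irreducible $L^2_k$ unitary connections modulo gauge. It is
a metrizable Hilbert manifold whose charts are the slices $\ker d_A^*$
\cite[\S4.2]{dk}. We write $a''$ for the $(0,1)$ part of a one-form $a$.

The $DT_4$ moduli space $\MD\subset\B$ is defined by the equations
\begin{equation}\label{dt4}
\mu(A):=\sqrt{-1}\,F_A\wedge\omega^3-\lambda\,\omega^4\,1_E=0,
\qquad \pi_+F_A^{0,2}=0 .
\end{equation}
Here $\lambda$ is the topological constant for which $\int\tr\mu(A)=0$, and
$\pi_+$ is the self-dual projection recalled in Section 2. An
\emph{orientation} is an orientation of the real determinant line bundle
$\mathcal{L}\to\B$ of the elliptic operators
\[
P_A=(\db_A^*,\pi_+\db_A):\ \Omega^{0,1}(\End E)\to
\Omega^{0}(\End E)\oplus\Omega^{0,2}_+(\End E).
\]
In a family, it is taken continuously in $t$. We put $r=2-\chi(E,E)$.

The following hypothesis is written
$\overline{\mathcal{M}}_c=\mathcal{M}_c=\mathcal{M}_c^o\neq\emptyset$ in
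\cite{cao}.

\begin{assumption}\label{ass}
There is a Gieseker semistable sheaf with Chern character $c$, and every such
sheaf is a slope-stable bundle.
\end{assumption}

\begin{theorem}[{\cite[Theorems 1.6 and 5.3]{cao}}]\label{main}
Suppose that Assumption \ref{ass} holds and an orientation is given. Then $\MD$
is compact and has a virtual fundamental class
$[\MD]^{vir}\in H_r(\B,\mathbb{Z})$. If these hypotheses hold along a continuous
family $X_t$, then the class does not depend on $t$.
\end{theorem}

As in \cite{cao}, orientation is a hypothesis, compactness comes from algebraic
geometry, and the class comes from a Fredholm section. The last two steps are
simplified as follows.

\head{Compactness}
In \cite{cao,cl}, $\MD$ is identified with the Gieseker moduli space, and the
local structures of the two spaces are compared through Kuranishi models. We
do not compare the spaces. We take a sequence of solutions, find a limit in a
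Quot scheme, and apply the implicit function theorem once. The complex
structure may vary along the sequence, so this proves compactness of the whole
moduli space over $[0,1]$. Deformation invariance needs that stronger
statement, which is not proved in \cite{cao}.

\head{Transversality}
In \cite{cao} the class is obtained from Brussee's localized Euler class of a
Banach bundle \cite{br}, and each kind of deformation has its own homotopy. We
use the ordinary fundamental class of a finite dimensional thickening of $\MD$.
One cobordism shows both that the class is well defined and that it is
deformation invariant.

The individual devices are known. Finite dimensional reduction appears in
\cite{br,cms,lutian}, and thickenings which are only topological manifolds
appear in \cite{ams}. Vectors of least norm are due to Kempf-Ness \cite{kn}. For
perturbations of Hermitian-Einstein connections see \cite{lt,delloque}.

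\head{Quoted results}
Besides standard elliptic theory and projective geometry we use two classical
theorems, both of which also underlie the original proof. A connection is
\emph{Hermitian-Einstein} if $F_A^{0,2}=0$ and $\mu(A)=0$.

\smallskip\noindent
\textbf{(KH)} \cite{don,uy,lt}. The map $A\mapsto(E,\db_A)$ is a bijection from
gauge classes of smooth irreducible Hermitian-Einstein connections on $(E,h)$
to isomorphism classes of slope-stable holomorphic structures on $E$.

\smallskip\noindent
\textbf{(GIT)} \cite{simpson}, \cite[Theorem 4.3.3]{hl}. Fix a Hilbert
polynomial $p$ on $\mathbb{P}^d$ and take $m\gg0$. Let $\mathrm{Quot}$
parametrize the quotients of $\mathcal{O}(-m)^{\oplus p(m)}$ with Hilbert
polynomial $p$, and let $\Gamma=SL(p(m),\mathbb{C})$. There are a closed
invariant subscheme $\overline{R}\subset\mathrm{Quot}$, a representation $W$ of
$\Gamma$ and an equivariant embedding $\overline{R}\subset\mathbb{P}(W)$ with
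the following properties. Every Gieseker stable sheaf with Hilbert polynomial
$p$ is the quotient at some $[w]\in\overline{R}$ with $\Gamma w$ closed. The
quotient at $[w]\in\overline{R}$ is Gieseker semistable whenever
$0\notin\overline{\Gamma w}$.

\head{Content of the paper}
Section 2 derives integrability and the Fredholm property from one identity.
Section 3 proves compactness. Section 4 constructs the class and completes the
proof of Theorem \ref{main}. The appendix, which that proof does not use, gives
a short proof of Cao's theorem on local Kuranishi models.

\section{The $*_4$ operator}

Define the antilinear isometry
$*_4:\Lambda^{0,q}\otimes\End E\to\Lambda^{0,4-q}\otimes\End E$ by
\[
\tr(\alpha\wedge *_4\beta)=(\alpha,\beta)\,\overline{\Omega}.
\]
For $q=2$ we have $*_4^2=1$, and we put
$\theta_\pm=\pi_\pm\theta=\frac12(\theta\pm *_4\theta)$. Multiplication by
$\sqrt{-1}$ exchanges the two eigenbundles. The self-dual one is
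$\Lambda^{0,2}_+\otimes_{\R}\mathfrak{h}_E$, where $\Lambda^{0,2}_+$ has real
rank $6$. Taking $\alpha=\theta$ and $\beta=*_4\theta$ gives
\begin{equation}\label{key}
\operatorname{Re}\big(\tr(\theta\wedge\theta)\wedge\Omega\big)
=\big(|\theta_+|^2-|\theta_-|^2\big)\,dvol .
\end{equation}

\begin{lemma}[Lewis \cite{lewis}]\label{lewis}
If some holomorphic bundle on $X$ has Chern character $c$, then the solutions
of (\ref{dt4}) are exactly the Hermitian-Einstein connections.
\end{lemma}

\begin{proof}
By Chern-Weil theory, the number
$\int\tr(F_A^{0,2}\wedge F_A^{0,2})\wedge\Omega=\int\tr(F_A\wedge F_A)\wedge\Omega$
depends only on $c$. It vanishes for a Chern connection, hence for every $A$.
So (\ref{key}) gives $\|F_A^{0,2}\|_{L^2}^2=2\|\pi_+F_A^{0,2}\|_{L^2}^2$.
\end{proof}

We keep the hypothesis of this lemma from now on. Put
\[
V^0=\Big\{\eta\in\Omega^8(\mathfrak{h}_E)_{k-1}:\int\tr\eta=0\Big\}.
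\]
Let $\mathcal{V}\to\B$ be the Hilbert bundle associated with the action of the
gauge group on $V^0\oplus\Omega^{0,2}_+(\End E)_{k-1}$. Then $\MD$ is the zero
set of the smooth section $s=(\mu,\pi_+F^{0,2})$ of $\mathcal{V}$.

\begin{lemma}\label{fred}
The operator $P_A$ is elliptic for every $A$. Every point of $\MD$ has a smooth
representative $A$. Let $H^q\subset\Omega^{0,q}(\End E)$ be its harmonic spaces
and $H^2_+$ the self-dual part of $H^2$. Then $Ds$ at $[A]$ has kernel $H^1$ and
image complementary to $H^2_+$. It is Fredholm of index $r$, and an orientation
of $\mathcal{L}$ orients $\det Ds$.
\end{lemma}

\begin{proof}
Let $\xi\neq0$ be a $(0,1)$ covector, and let $\alpha$ lie in the kernel of the
symbol at $\xi$. Then $\theta=\xi\wedge\alpha$ satisfies $\theta_+=0$ and
$\theta\wedge\theta=0$, so $\theta=0$ by (\ref{key}). The contraction of
$\alpha$ with $\xi$ also vanishes, so $\alpha=0$. Source and target both have
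real rank $8n^2$, which proves ellipticity.

For $a\in\Omega^1(\mathfrak{g}_E)$ the K\"ahler identities give
\[
2\,\db_A^*a''=d_A^*a-\sqrt{-1}\,\Lambda d_Aa,\qquad
D\mu(a)=\tfrac14\big(\sqrt{-1}\,\Lambda d_Aa\big)\,\omega^4 .
\]
Thus the skew-Hermitian part of $\db_A^*a''$ gives the slice condition, and the
rest of $P_Aa''$ gives $Ds(a)$. In particular (\ref{dt4}) is elliptic in Coulomb
gauge, so solutions are gauge equivalent to smooth ones, as in
\cite[Proposition 4.2.16]{dk}.

Let $A$ be a smooth irreducible solution. By Lemma \ref{lewis} and (KH),
$\db_A^2=0$ and $H^0=\mathbb{C}\cdot1_E$. For $\theta=\db_A\alpha$ the form
$\tr(\theta\wedge\theta)\wedge\Omega$ is exact. By (\ref{key}),
$\pi_+\db_A\alpha=0$ then forces $\db_A\alpha=0$. Hence $\ker P_A=H^1$.

Stokes' theorem gives $\db_A^*=-*_4\db_A*_4$. So $*_4$ preserves $H^2$, and a
self-dual form is harmonic as soon as it is $\db_A^*$-closed. The cokernel of
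$P_A$ consists of the pairs $(f,\theta)$ with $\theta$ self-dual and
$\db_Af+\db_A^*\theta=0$. The two terms are orthogonal, so the cokernel is
$H^0\oplus H^2_+$.

The trace condition in $V^0$ removes the canonically oriented summand $H^0$.
This gives the kernel, image and orientation of $Ds$. Finally
$H^2=H^2_+\oplus\sqrt{-1}H^2_+$, so the index is
$2\dim_{\mathbb{C}}H^1-\dim_{\mathbb{C}}H^2$. This equals $r$ by Serre duality.
\end{proof}

\section{Compactness of $DT_4$ moduli spaces}

Let $X_t$ be a continuous family satisfying Assumption \ref{ass} for every $t$.
It may be constant. Given $t_i\to t_\infty$, we write $X_i=X_{t_i}$ for
$i\le\infty$, and we pass to subsequences freely.

\begin{lemma}\label{limit}
For $i<\infty$, let $\mathcal{E}_i$ be a slope-stable bundle on $X_i$ with
underlying smooth bundle $E$. Along a subsequence there are isomorphisms
$\mathcal{E}_i\cong(E,\db_i)$ such that the operators $\db_i$ converge in
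$C^\infty$ to a slope-stable holomorphic structure $\db_\infty$ over $X_\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the manifolds.}
Let $L$ be the smooth line bundle underlying $\mathcal{O}_{X_0}(1)$. By Hodge
theory $\omega_t-\omega_0=d\gamma_t$ with $\gamma_t$ continuous in $t$. So $L$
has a continuous family of unitary connections with curvature
$-2\pi\sqrt{-1}\,\omega_t$, which makes it ample on each $X_t$. Replace $L$ by a
power that is very ample on $X_\infty$. By Riemann-Roch, $L$ defines the same
notions of stability as $\mathcal{O}_{X_t}(1)$.

By Kodaira vanishing and Riemann-Roch, $h^0(X_t,L)=d+1$ is constant. By elliptic
estimates, orthonormal bases of $H^0(X_i,L)$ subconverge in $C^\infty$, and the
limit is then a basis of $H^0(X_\infty,L)$. For large $i$ they define
holomorphic embeddings $\iota_i:X_i\to\mathbb{P}^d$ converging to $\iota_\infty$.
The images have a common Hilbert polynomial, so they subconverge in the Hilbert
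scheme. The limit contains the reduced subscheme $\iota_\infty(X)$ and has the
same Hilbert polynomial, so it equals $\iota_\infty(X)$.

\emph{Step 2: the sheaves.}
The sheaves $\iota_{i*}\mathcal{E}_i$ are Gieseker stable with a common Hilbert
polynomial. By (GIT) they correspond to closed orbits $\Gamma w_i\subset W$.
Choose $w_i$ of least norm in its orbit, and rescale so that $|w_i|=1$. A limit
$w_\infty$ satisfies $|gw_\infty|\geq1$ for all $g\in\Gamma$, so it defines a
semistable sheaf.

Let $H$ be the open part of the Hilbert scheme parametrizing smooth
subschemes. The relative Quot scheme $S\subset H\times\mathrm{Quot}$ is the
closed subscheme of pairs in which the quotient is a sheaf on the subscheme.
Hence the points $q_i=(\iota_i(X),[w_i])$ converge to a point $q_\infty$ of $S$.
Let $\mathcal{X}\subset S\times\mathbb{P}^d$ be the universal subscheme and
$\mathcal{F}$ the $S$-flat universal quotient on it. Put
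$j_i=(q_i,\iota_i):X_i\to\mathcal{X}$. Then $j_i^*\mathcal{F}\cong\mathcal{E}_i$,
and $\mathcal{E}_\infty:=j_\infty^*\mathcal{F}$ is semistable on $X_\infty$.

\emph{Step 3: smooth convergence.}
Let $\mathcal{W}$ be any algebraic vector bundle on a Zariski neighbourhood of
$j_\infty(X)$ in $\mathcal{X}$. We claim that for large $i$ the bundles
$j_i^*\mathcal{W}$ can be identified smoothly with $j_\infty^*\mathcal{W}$ so
that their $\db$-operators converge.

The neighbourhood is quasi-projective, so a twist of $\mathcal{W}$ is globally
generated. Thus $\mathcal{W}=f^*\mathcal{Q}$, where $f$ is a morphism to the
product of a Grassmannian and a projective space, and $\mathcal{Q}$ is a
holomorphic bundle on that product. Locally $f$ extends holomorphically to an
ambient manifold, so $f\circ j_i\to f\circ j_\infty$ in $C^\infty$. Give
$\mathcal{Q}$ a Chern connection, and identify its pullbacks by parallel
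transport along short geodesics. The pulled back connections converge, which
proves the claim.

Since $\mathcal{X}\to S$ is smooth and projective, $\mathcal{F}$ has a finite
locally free resolution \cite[Proposition 2.1.10]{hl}. By flatness it remains
exact on the fibres. The claim, applied to its terms, gives
$ch(\mathcal{E}_\infty)=c$. By Assumption \ref{ass}, $\mathcal{E}_\infty$ is a
slope-stable bundle. Flatness now shows that $\mathcal{F}$ is locally free near
$j_\infty(X)$, and we apply the claim to $\mathcal{F}$ itself.
\end{proof}

\begin{proposition}\label{compact}
The set $Z=\{(t,[A]):[A]\in\MD(X_t)\}\subset[0,1]\times\B$ is compact.
\end{proposition}

\begin{proof}
Take $(t_i,[A_i])\in Z$ with $A_i$ smooth and $t_i\to t_\infty$. By Lemma
\ref{lewis} and (KH), the bundles $\mathcal{E}_i=(E,\db_{A_i})$ are
slope-stable. Let $\db_i\to\db_\infty$ be given by Lemma \ref{limit}. By (KH),
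after conjugating all these operators by one automorphism of $E$, the Chern
connection $B$ of $(\db_\infty,h)$ is irreducible and Hermitian-Einstein.

For $u\in\Omega^0(\mathfrak{h}_E)_{k+1}$ with
$\int\tr(u)\,\omega_{t_\infty}^4=0$, let $B_i(u)$ be the Chern connection of
$(e^u\db_ie^{-u},h)$ on $X_i$. The maps $u\mapsto\mu_{t_i}(B_i(u))\in V^0$
converge in $C^1$ near $u=0$. The limit map vanishes at $0$. By the K\"ahler
identities its derivative there is
\[
u\longmapsto\sqrt{-1}\,(\db_B\partial_B-\partial_B\db_B)u\wedge\omega_{t_\infty}^3
=\tfrac14\,(d_B^*d_Bu)\,\omega_{t_\infty}^4 .
\]
This is invertible because $B$ is irreducible. The implicit function theorem
gives $u_i\to0$ with $\mu_{t_i}(B_i(u_i))=0$, and $u_i$ is smooth by elliptic
regularity. Now $A_i$ and $B_i(u_i)$ are Hermitian-Einstein connections defining
the same stable bundle. By (KH), $[A_i]=[B_i(u_i)]$, and this converges to $[B]$.
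\end{proof}

\section{Virtual cycle construction}

We keep the family $X_t$ and write $Z_t=\MD(X_t)$. The subbundles
$\Lambda^{0,2}_+(X_t)\subset\Lambda^2T^*X\otimes\mathbb{C}$ vary continuously.
Orthogonal projection identifies nearby ones, so finitely many projections
identify them all, continuously in $t$. The equations on $X_t$ thus become smooth
sections $s_t$ of a single bundle $\mathcal{V}$. These sections and their
derivatives along $\B$ are jointly continuous in $(t,x)\in[0,1]\times\B$.

\head{The thickened moduli space}
Choose smooth sections $\sigma=(\sigma_1,\dots,\sigma_N)$ of $\mathcal{V}$ which
span the cokernel of $Ds_t$ at every point of $Z$. This is possible by Lemma
\ref{fred} and Proposition \ref{compact}, since surjectivity is an open
condition and $\B$ has smooth cutoff functions. We also allow each $\sigma_j$ to
be multiplied by a continuous function of $t$. Put
\[
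Y=\Big\{(t,x,v)\in[0,1]\times\B\times\R^N:\ s_t(x)=\sum_j v_j\sigma_j(x)\Big\}.
\]
Then $Z=Y\cap\{v=0\}$. Along $Z$, the derivative of this equation in $(x,v)$ is
surjective of index $r+N$. Shrink $Y$ to a neighbourhood of $Z$ on which this
remains true. By the implicit function theorem with the continuous parameter
$t$, $Y$ is locally the product of an interval in $t$ with $\R^{r+N}$. It is
therefore a topological manifold with boundary $Y_0\sqcup Y_1$. Its fibres $Y_t$
are smooth, and their tangent spaces vary continuously.

Along $Z$ the exact sequence
\[
0\to\ker Ds_t\to TY_t\to\R^N\to\operatorname{coker}Ds_t\to0
\]
gives the usual continuous isomorphism $\det TY_t\cong\det Ds_t\otimes\det\R^N$.
So the given orientation orients the fibres along $Z$. A section of a double
cover over a compact set extends to a neighbourhood. After shrinking again, the
fibres $Y_t$, and with them $Y$, are thus oriented.

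Since $Z_t$ is compact, there is a fundamental class
$[Y_t]\in H_{r+N}(Y_t,Y_t\setminus Z_t)$ with integer coefficients. Forgetting
$t$ gives a map of pairs
\[
\rho:(Y,Y\setminus Z)\longrightarrow\B\times(\R^N,\R^N\setminus0).
\]

\begin{definition}
The virtual class $[Z_t]^{vir}$ is the image of $\rho_*[Y_t]$ under the K\"unneth
isomorphism
$H_{r+N}\big(\B\times(\R^N,\R^N\setminus0)\big)\cong H_r(\B,\mathbb{Z})$.
\end{definition}

By excision, shrinking $Y$ does not change this class.

\head{Deformation invariance}
The same manifold $Y$ settles the two remaining points.

\begin{proposition}\label{inv}
The class $[Z_t]^{vir}$ depends neither on $t$ nor on $\sigma$.
\end{proposition}

\begin{proof}
Attach product collars to the pair $(Y,Z)$ at $t=0,1$. The fundamental class of
the oriented manifold $Y$ along the compact set $Z$ has boundary $[Y_1]-[Y_0]$.
So $[Y_0]$ and $[Y_1]$ have the same image in $H_{r+N}(Y,Y\setminus Z)$. Applying
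$\rho_*$ gives $[Z_0]^{vir}=[Z_1]^{vir}$. The same holds on any subinterval.

Now fix $t$, and let $\sigma,\sigma'$ be two choices for $X_t$. Appending $N'$
zero sections to $\sigma$ replaces $Y_t$ by $Y_t\times\R^{N'}$, which leaves the
class unchanged. The first paragraph, applied to the constant family with
sections $(\sigma,\tau\sigma')$, $\tau\in[0,1]$, then shows that $\sigma$ and
$(\sigma,\sigma')$ give the same class. So do $\sigma'$ and $(\sigma',\sigma)$.
Reordering the sections changes the orientations of $Y_t$ and of $\R^{N+N'}$ by
the same sign, so it does not change the class.
\end{proof}

Propositions \ref{compact} and \ref{inv} together prove Theorem \ref{main}.

\begin{remark} ${}$\\
1. The class is the image in $H_r(\B,\mathbb{Z})$ of the cap product of $[Y_t]$
with the localized Euler class of $v:Y_t\to\R^N$. This is the finite dimensional
expression for the Euler class of $(\mathcal{V},s_t)$ in
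\cite[Proposition 14]{br}, so we have constructed the class of \cite{cao}. (The
trace condition in $V^0$ is not written in \cite{cao}, but it is needed for the
degree to be $r$.) If $s_t$ is transverse, we may take $N=0$ and obtain the
fundamental class of $Z_t$.\\
2. Independence of $\Omega$ is the case $\Omega_t=e^{\sqrt{-1}\,t\varphi}\Omega$
of the theorem, with the orientation carried along the path. Independence of $h$
holds because two Hermitian metrics on $E$ are related by a positive
automorphism, which identifies all the data above.
\end{remark}

\section{Appendix: local Kuranishi models}

As in \cite{cao}, we regard the moduli space $\mathcal{M}_c^o$ of slope-stable
holomorphic structures on $E$ as the real analytic space cut out in $\B$ by
$\mu=0$ and $F^{0,2}=0$ (see \cite{lt}). We assume only that it is nonempty.

\begin{theorem}[{\cite[Theorem 1.4]{cao}}]
Let $[A]\in\MD$. There is a canonical real analytic germ
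$\kappa:(H^1,0)\to(H^2,0)$ such that $\kappa^{-1}(0)$ and $(\pi_+\kappa)^{-1}(0)$
are the germs at $[A]$ of $\mathcal{M}_c^o$ and $\MD$ respectively, as possibly
non-reduced spaces. The closed embedding $\mathcal{M}_c^o\hookrightarrow\MD$ is
bijective on points.
\end{theorem}

\begin{proof}
Take $A$ smooth. Let $\mathbb{H}$ and $G$ be the harmonic projection and Green
operator of the $\db_A$-Laplacian $\Delta$. For $a\in\ker d_A^*$ put
$\theta=F^{0,2}_{A+a}$. By Lemma \ref{fred} and the implicit function theorem,
\[
Q=\{a\in\ker d_A^*:\ \mu(A+a)=0,\ \theta_+\in H^2_+\}
\]
is a real analytic manifold near $0$, with chart $a\mapsto\mathbb{H}a''\in H^1$.
Define $\kappa=\mathbb{H}\theta$ on $Q$. Inside $Q$, the space $\MD$ is cut out by
$\theta_+=\pi_+\kappa$, and $\mathcal{M}_c^o$ is cut out by $\theta$. We must show
that $\theta$ and $\kappa$ generate the same ideal.

On $Q$ the form $\phi=\theta-\kappa$ satisfies $*_4\phi=-\phi$ and
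$\mathbb{H}\phi=0$. From $\db_A^*=-*_4\db_A*_4$ we get
$\Delta\phi=(1-*_4)\db_A^*\db_A\phi$. The Bianchi identity gives
$\db_A\phi=\db_A\theta=-[a'',\theta]$. Therefore
\[
(1+T_a)\,\theta=\kappa,\qquad\text{where }\
T_a=G\,(1-*_4)\,\db_A^*\,[a'',\,\cdot\,].
\]
The real linear operator $T_a$ on $\Omega^{0,2}(\End E)_{k-1}$ depends linearly
and continuously on $a$. So $(1+T_a)^{-1}$ exists and is analytic for small $a$.
The formulas $\theta=(1+T_a)^{-1}\kappa$ and $\kappa=\mathbb{H}\theta$ show that
the two ideals agree. The last assertion is Lemma \ref{lewis}.
\end{proof}

\begin{remark}
The use of the Bianchi identity follows Kuranishi's classical argument, as does
\cite[Section 3]{cao}. There it yields an equality of sets, which is upgraded by
means of an auxiliary manifold and a lemma of Miyajima. Inverting $1+T_a$ gives
the equality of ideals at once.
\end{remark}

\end{document}
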